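\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\one}{{\hat 1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ot}{OT}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
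\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The Orlik-Terao algebra and $k$-formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 13D02, 05B35}
\keywords{Hyperplane arrangement, Free resolution, Orlik-Terao algebra}

\begin{abstract}
Schenck and Toh\v aneanu proved that 2-formality of a hyperplane arrangement is detected by the Jacobian matrix of the quadratic part $I_2$ of the Orlik-Terao ideal $I$, evaluated at a point of the torus. We extend this to $k$-formality for every $k$, in any characteristic: the syzygies of the Jacobian matrix recover all the higher relation spaces of Brandt and Terao. It follows that an arrangement with Koszul Orlik-Terao algebra is $k$-formal for all $k$. For $k=2$ we also remove the restriction to the torus, by counting the generators of $I/I_2$ at every point of $V(I)$. In particular, $I$ is quadratic exactly when the Orlik-Solomon ideal is. Finally, we encode 2-formality of a line arrangement in a single betti number of another Orlik-Terao algebra, and deduce that these betti numbers are not determined by the intersection lattice.
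\end{abstract}
\maketitle

\section{Introduction}

Let $\A=\{H_1,\ldots,H_d\}$ be a central, essential arrangement in $V=\K^n$, with $H_i=V(\alpha_i)$ and intersection lattice $L=L(\A)$. The field $\K$ has any characteristic. The invariants we study are unchanged by field extension, so we take $\K$ algebraically closed. We identify a flat $X$ with the set of $i\in[d]$ such that $H_i$ contains it. We write $\A_X$ for the corresponding subarrangement, $L_k$ for the flats of rank $k$, $\one$ for the top flat, and $\cl(S)$ for the smallest flat containing $S\subseteq[d]$.

The Orlik-Solomon algebra \cite{OS} is the quotient of the exterior algebra over $\K$ on $e_1,\ldots,e_d$ by the ideal $J$ generated by the boundaries $\partial e_C$ of the circuits $C$. Its commutative counterpart, due to Orlik and Terao \cite{OT}, also remembers the coefficients of each dependency.

\begin{defn}
The relation space $F(\A)$ consists of the linear forms $r=\sum c_ix_i$ with $\sum c_i\alpha_i=0$. Let $R=\K[y_1,\ldots,y_d]$ and $y_S=\prod_{i\in S}y_i$. For a relation $r$ with support $S$, put $f_r=y_S\cdot r(1/y_1,\ldots,1/y_d)$. The $f_r$ generate the \textbf{Orlik-Terao ideal} $I$, and $\ot=R/I$. The quadrics in $I$ generate an ideal $I_2$, and $Q=R/I_2$ is the \textbf{quadratic Orlik-Terao algebra}.
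\end{defn}

A circuit $C$ supports a relation $r_C$, unique up to scale, and we write $f_C=f_{r_C}$. We use the following results of Proudfoot and Speyer \cite{PS}, which allow repeated hyperplanes. The ideal $I$ is the kernel of $y_i\mapsto 1/\alpha_i$. The $f_C$ form a universal Gr\"obner basis for $I$, and their initial terms generate the Stanley-Reisner ideal of a broken circuit complex. We regard $V(I)$ and $V(I_2)$ as affine schemes, and write $T=(\K^*)^d$.

\subsection{$k$-Formality}
Falk and Randell \cite{FR} singled out the arrangements for which $F(\A)$ equals the span $F_2(\A)$ of the three-term relations. Brandt and Terao \cite{BT} iterated this condition.

\begin{defn}
Put $\RR_2(\A)=F(\A)$. For $k\ge2$, let
\[
\pi_k:\bigoplus_{X\in L_k}\RR_k(\A_X)\longrightarrow\RR_k(\A)
\]
be the sum of the natural inclusions, and put $\RR_{k+1}(\A)=\ker\pi_k$. The arrangement $\A$ is \textbf{$k$-formal} if $\pi_2,\ldots,\pi_k$ are surjective.
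\end{defn}

Aspherical arrangements and arrangements with $J$ quadratic are 2-formal \cite{FR}. Free arrangements are $k$-formal for all $k$ \cite{BT}, and so are those which admit a free multiplicity \cite{Di}. Toh\v aneanu \cite{To} expressed $k$-formality as exactness of a complex, which for a graph is the chain complex of the clique complex. Yuzvinsky \cite{Yu} exhibited two arrangements of nine lines with the same lattice, only one of which is 2-formal.

The link with $\ot$ was found by Schenck and Toh\v aneanu \cite[Theorem 2.3]{ST}: $\A$ is 2-formal if and only if $V(I_2)\cap T$ has codimension $d-n$. Their proof computes the Jacobian matrix of $I_2$ at a point of $T$. The strongest extension we know is that of Le and Mohammadi \cite{LM}, who replace the three-term relations by an arbitrary set of relations, over any field. This decides when $F(\A)$ is spanned by relations with at most $k+1$ terms. That condition weakens as $k$ grows, whereas $k$-formality strengthens. Both criteria concern only $\RR_2$, and both see only the points of $T$.

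This leads to two questions. How does $Q$ detect $k$-formality, and what happens off the torus? For the first, take the minimal free resolution over $Q$ of the module of K\"ahler differentials $\Omega=\Omega_{Q/\K}$:
\[
\cdots\longrightarrow G_3\stackrel{\varphi_3}{\longrightarrow}G_2\stackrel{\varphi_2}{\longrightarrow}G_1=Q^d\longrightarrow\Omega\longrightarrow0 .
\]
Here $\varphi_2$ is the Jacobian matrix, with one column for each quadric in a basis. The resolution is graded by $L$ (see \S2), so in homogeneous bases each column of each $\varphi_i$ carries a flat. We call the rank of that flat the \emph{level} of the column. We prove the following.

\begin{mainthm}
Let $k\ge2$ and let $p$ be any point of $V(I_2)\cap T$. Then $\A$ is $k$-formal if and only if
\begin{enumerate}
\item $\varphi_2(p)$ has rank $d-n$, and
\item for $2\le i<k$, every dependency among the columns of $\varphi_i(p)$ of level at most $i$ is a linear combination of columns of $\varphi_{i+1}(p)$ of level at most $i+1$.
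\end{enumerate}
\end{mainthm}

The rank in (1) is the codimension of $V(I_2)\cap T$, so the case $k=2$ is the theorem of \cite{ST}. More precisely, Theorem~\ref{main} identifies the spaces $\RR_k(\A)$ themselves.

\begin{exm}
For the graphic arrangement of the octahedron, $d=12$ and $n=5$. After rescaling, the columns of $\varphi_2(p)$ are the boundaries of the eight faces. They have rank $7=d-n$, and their one dependency involves all eight. A flat of rank at most three contains at most two triangles, so the columns of $\varphi_3(p)$ of level at most three vanish. The arrangement is therefore 2-formal but not 3-formal, in agreement with \cite{To}.
\end{exm}

The theorem yields a test involving only ordinary graded betti numbers. For $k\ge3$, Theorem~\ref{bound} gives
\[
\dim\coker\pi_k\ \le\ \sum_{j>k}\dim\Tor^Q_k(\K,\K)_j .
\]
Hence, if $\ot$ is Koszul, then $\A$ is $k$-formal for every $k$. Supersolvable arrangements have Koszul Orlik-Terao algebras \cite{DGT}, and Le, Lowen and McCullough recently showed that they are not the only ones \cite{LLM}.

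The second question is answered in \S3. At a point of $V(I)$ with support $X$, the number of generators of $I/I_2$ is $\dim F(\A_X)/F_2(\A_X)$ plus an explicit combinatorial term. For $X=\one$ this is the criterion of \cite{ST} again. At the origin it says that $I=I_2$ if and only if $J$ is quadratic.

In \S4 we show that this combinatorial behavior ends with the generators. It was observed in \cite{ST} that Yuzvinsky's arrangements have different betti numbers for $Q$, but the same ones for $\ot$. Schenck \cite[\S2.7]{Ba} later asked for a description of the betti numbers of $\ot$ in terms of the geometry of $\A$. We construct two arrangements with the same lattice for which those numbers differ.

\section{The quadratic $\ot$ algebra and $k$-Formality}

Assign to a monomial with support $S$ the flat $\cl(S)$. This gives a grading $R=\bigoplus_{X\in L}R_X$ with $R_XR_Y\subseteq R_{X\vee Y}$. On $\ot$ it induces the decomposition used by Terao \cite{Te}. A monomial with flat $X$ has degree at least $\rank X$. For a module $N$ graded by flat and degree, we write $N_{X,s}$ for the part with flat $X$ and degree $s$, and put
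\[
N(X)=\bigoplus_{Y\le X}N_Y .
\]
This is a module over $R(X)=\K[y_i: i\in X]$, and $N\mapsto N(X)$ is exact.

Each $f_C$ is homogeneous with flat $\cl(C)$. So is $df_C$, once $dy_i$ is given the flat $\{i\}$. Thus $I$, $Q$ and $\Omega$ are graded by $L$, and $I(X)$, $Q(X)$ and $\Omega(X)$ are the corresponding objects for $\A_X$. Choosing homogeneous minimal generators at each step makes $G_\bullet$ graded by $L$. Then $G_\bullet(X)$ is the minimal free resolution of $\Omega(X)$ over $Q(X)$. Its basis consists of the basis vectors of $G_\bullet$ with flat at most $X$.

Fix $p\in V(I_2)\cap T$, let $\K_p$ be its residue field, and put
\[
P(X)=G_\bullet(X)\otimes_{Q(X)}\K_p,\qquad M(X)=\K^X/F_2(\A_X),
\]
where $\K^X$ is the span of the $x_i$ with $i\in X$. Each $P(X)$ is a subcomplex of $P(\one)$, whose differentials are the matrices $\varphi_i(p)$. The description of $H_1$ in the next lemma is the Jacobian computation of \cite{ST}.

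\begin{lem}\label{exact}
For every flat $X$, we have $H_i(P(X))=0$ for $i\ge2$, and $H_1(P(X))\simeq M(X)$ compatibly with inclusions of flats. The rank of $\varphi_2(p)$ and the codimension of $V(I_2)\cap T$ both equal $\dim F_2(\A)$.
\end{lem}
\begin{proof}
Invert the variables and set $x_i=1/y_i$. Then $f_C$ is a unit times $r_C$, so
\begin{equation}\label{torus}
Q'(X):=Q(X)[1/y_X]=\Sym(M(X))[1/x_i: i\in X].
\end{equation}
This ring is smooth, and its module of differentials is $Q'(X)\otimes_\K M(X)$. A free resolution of a free module splits. Hence the localized resolution $G_\bullet(X)[1/y_X]\to\Omega(X)[1/y_X]$ stays exact on evaluation at $p$. All the assertions follow.
\end{proof}

Let $P^k\subseteq P(\one)$ be the subcomplex spanned by the basis vectors of level at most $k$, and put $P^k(X)=P^k\cap P(X)$. For $X\in L_k$, put $\gr_XP=P(X)/P^{k-1}(X)$. Then
\begin{equation}\label{layers}
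P^k/P^{k-1}=\bigoplus_{X\in L_k}\gr_XP .
\end{equation}

\begin{thm}\label{main}
For every $k\ge2$, we have $H_i(P^k)=0$ for $i>k$, and
\[
H_k(P^k)\simeq\RR_{k+1}(\A).
\]
For $k\ge3$, the cokernel of $\pi_k$ is isomorphic to the image of $H_{k-1}(P^{k-1})\to H_{k-1}(P^k)$.
\end{thm}
\begin{proof}
We use induction on $k$, treating all the $\A_X$ at once. The isomorphisms will commute with inclusions of flats. If $\rank X\le1$, then $Q(X)$ is a polynomial ring and $\Omega(X)$ is free. By minimality, $P^1$ is therefore $\K^d$, placed in homological degree one. We use the basis $dx_i=-dy_i/p_i^2$ for it.

Let $k\ge2$ and $X\in L_k$, and consider the exact sequence
\[
H_i(P(X))\to H_i(\gr_XP)\to H_{i-1}(P^{k-1}(X))\to H_{i-1}(P(X)).
\]
By Lemma~\ref{exact}, the middle map is injective for $i\ge2$ and bijective for $i\ge3$. By induction, $H_i(\gr_XP)=0$ for $i>k$. Moreover
\[
H_k(\gr_XP)\simeq\RR_k(\A_X).
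\]
For $k\ge3$ this is the inductive hypothesis for $\A_X$. For $k=2$ the left side is the kernel of $\K^X\to M(X)$, and $F_2(\A_X)=F(\A_X)$ in rank two.

The long exact sequence of \eqref{layers} now shows that $H_i(P^k)=0$ for $i>k$. It also gives an exact sequence
\[
0\to H_k(P^k)\to\bigoplus_{X\in L_k}\RR_k(\A_X)\stackrel{\psi}{\longrightarrow}H_{k-1}(P^{k-1})\to H_{k-1}(P^k).
\]
Connecting maps are natural, so on the summand $X$ the map $\psi$ is induced by $P^{k-1}(X)\subseteq P^{k-1}$. For $k\ge3$ this means that $\psi=\pi_k$. For $k=2$, $\psi$ is $\pi_2$ followed by the inclusion $F(\A)\subseteq\K^d$. The remaining assertions follow, and the displayed sequence is natural for inclusions of flats.
\end{proof}

The theorem of the introduction follows. By Lemma~\ref{exact}, condition (1) says that $\pi_2$ is onto. Condition (2) for a given $i$ says that $H_i(P^i)\to H_i(P^{i+1})$ is zero, which means that $\pi_{i+1}$ is onto.

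\subsection{Koszul algebras}
We next compare the point $p$ with the origin. Recall that $Q$ is Koszul if $\Tor_k^Q(\K,\K)_j=0$ whenever $j\neq k$.

\begin{thm}\label{bound}
For every $k\ge3$,
\[
\dim\coker\pi_k\le\sum_{\rank X>k}\dim\Tor_k^Q(\K,\K)_X\le\sum_{j>k}\dim\Tor^Q_k(\K,\K)_j .
\]
\end{thm}
\begin{proof}
By a diagram we mean a functor from the poset $L$ to vector spaces. Call a diagram free if it has the form $X\mapsto\bigoplus_{Y\le X}N_Y$, with the inclusions as maps. Free diagrams are projective. By Lemma~\ref{exact}, $P$ is a free resolution of $M[1]$, the diagram $M$ placed in homological degree one. For any diagram $N$, let $\gr_XN$ be the quotient of $N(X)$ by the images of the $N(Y)$ with $Y<X$. This agrees with the notation above.

Let $\BB(X)$ be the normalized bar complex computing $\Tor^{Q(X)}(\K_p,\K_p)$. Its terms are $(Q(X)/\K)^{\otimes i}$, and its differential sends $[b_1|\cdots|b_i]$ to
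\begin{multline}\label{bar}
b_1(p)[b_2|\cdots|b_i]+\sum_{j=1}^{i-1}(-1)^j[b_1|\cdots|b_jb_{j+1}|\cdots|b_i]\\
+(-1)^i\,b_i(p)[b_1|\cdots|b_{i-1}].
\end{multline}
Assigning to a tensor the join of the flats of its factors shows that $\BB$ is a complex of free diagrams. Define $\BB'$ in the same way from the rings $Q'(X)$ of \eqref{torus}. Since $y_X(p)\ne0$, the map $\BB\to\BB'$ is a quasi-isomorphism.

By \eqref{torus} there are maps of complexes of diagrams $M[1]\to\BB'\to M[1]$. The first sends a linear form $m$ to $[m]$. The second sends $[b]$ to the differential of $b$ at $p$; it is a chain map by the Leibniz rule. Their composite is the identity.

Both $P$ and $\BB$ are complexes of projectives in nonnegative degrees. So $P\to M[1]\to\BB'$ lifts, up to homotopy, to a map $P\to\BB$. Likewise $\BB\to\BB'\to M[1]$ lifts to a map $\BB\to P$. The composite $P\to P$ induces the identity on $M$, and is thus homotopic to the identity. Applying the additive functor $\gr_X$, we find that $H_i(\gr_XP)$ is a summand of $H_i(\gr_X\BB)$.

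Filter $\gr_X\BB$ by internal degree. The first and last terms of \eqref{bar} lower this degree, and the others preserve it. The associated graded complex is therefore the part with flat $X$ of the bar complex computing $\Tor^Q(\K,\K)$. The filtration is exhaustive and bounded below, so
\[
\dim H_i(\gr_XP)\le\dim\Tor_i^Q(\K,\K)_X .
\]

By Theorem~\ref{main}, $\coker\pi_k$ embeds in $H_{k-1}(P^k)$. This is a quotient of $H_k(P(\one)/P^k)$, because $H_{k-1}(P(\one))=0$. The complex $P(\one)/P^k$ is filtered by the $\gr_XP$ with $\rank X>k$, which gives the first inequality. The second holds because a tensor with flat $X$ has degree at least $\rank X$.
\end{proof}

\begin{cor}\label{koszul}
If $\A$ is 2-formal and $Q$ is Koszul, then $\A$ is $k$-formal for all $k$. If $\ot$ is Koszul, then every $\A_X$ is $k$-formal for all $k$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{bound}. If $\ot$ is Koszul, then $I=I_2$. Hence $I(X)=I_2(X)$, and $\A_X$ is 2-formal by the codimension statement of Lemma~\ref{exact}. The bar complex shows that $\Tor^{Q(X)}(\K,\K)$ is a summand of $\Tor^Q(\K,\K)$. So $Q(X)$ is Koszul, and the first claim applies to $\A_X$.
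\end{proof}

\section{Combinatorial Generators}

We now leave the torus. We call an invariant \emph{combinatorial} if it depends only on $L$ and the characteristic. Write $\m$ and $\n$ for the ideals generated by the variables in a polynomial ring and in an exterior algebra. The rescaling by determinants in the next proof is the usual passage between the fractions $1/\prod_{i\in B}\alpha_i$ and logarithmic forms, as in Brion and Vergne \cite{BV}.

\begin{lem}\label{gens}
For any list of nonzero linear forms, there is a graded isomorphism $I/\m I\to J/\n J$ which takes the class of each $f_C$ to a nonzero scalar times the class of $\partial e_C$.
\end{lem}
\begin{proof}
Grade the exterior algebra by flats, as we did $R$. Both $f_C$ and $\partial e_C$ have flat $\cl(C)$ and degree $\rank\cl(C)$. So it suffices to compare the parts with flat $Y$ and degree $s=\rank Y$. In the two ambient algebras, these parts have bases $y_B$ and $e_B$, where $B$ runs over the bases of $Y$. Fix a determinant on the span of the forms in $Y$, and define an isomorphism by $\theta(y_B)=e_B/\det(B)$.

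The space $I_{Y,s}$ is spanned by the products $y_Uf_C$ in which $U\cap C=\emptyset$ and $U\cup(C\setminus i)$ is a basis of $Y$ for $i\in C$. Those with $U\ne\emptyset$ span $(\m I)_{Y,s}$. The same holds for $J$ and $\n J$, with the products $e_U\,\partial e_C$. Write $C=\{i_0<\cdots<i_m\}$. By Cramer's rule, the coefficients of $r_C$ are proportional to $(-1)^t\det(U,C\setminus i_t)$. Hence $\theta(y_Uf_C)$ is a nonzero multiple of $e_U\,\partial e_C$, and the lemma follows.
\end{proof}

The support of a point of $V(I)$ is a flat, since $f_C$ cannot vanish at a point with exactly one zero coordinate in $C$. Conversely, a circuit not contained in a flat $X$ has at least two elements outside $X$. So the points of $V(I)$ supported inside $X$ form a copy of the irreducible variety $V(I(X))$, and those with support exactly $X$ are dense in it. This is the stratification of \cite{PS}.

Following \cite{LM}, we allow any set $\rr$ of nonzero relations, and put $I_\rr=\langle f_r: r\in\rr\rangle$. The three-term relations give $I_\rr=I_2$. For a flat $X$, let $J^X$ be the Orlik-Solomon ideal of the forms $\alpha_j$, $j\notin X$, taken modulo the span of the forms in $X$. Repeated hyperplanes are kept. Define
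\begin{align*}
\delta_X&=\dim F(\A_X)/\spn\{r\in\rr:\supp r\subseteq X\},\\
\nu_X&=\dim J^X/\big(\n J^X+\spn\{\partial e_{(\supp r)\setminus X}: r\in\rr,\ \supp r\not\subseteq X\}\big).
\end{align*}
The number $\nu_X$ depends only on $L$, the characteristic, and the supports of the relations in $\rr$. Note that $\nu_\one=0$ and $\delta_\emptyset=0$.

\begin{thm}\label{local}
If $p\in V(I)$ has support $X$, then the localization of $I/I_\rr$ at $p$ is minimally generated by $\delta_X+\nu_X$ elements.
\end{thm}
\begin{proof}
We use the product structure of $V(I)$ along a stratum, versions of which appear in \cite{SSV} and \cite{EPW}. Choose a projection $\tau$ of $V^*$ onto the span of the $\alpha_i$ with $i\in X$. For $j\notin X$, write $\tau(\alpha_j)=\ell_j(\alpha)$, where $\ell_j$ is a linear form in the $x_i$ with $i\in X$. Put $\bar\alpha_j=\alpha_j-\tau(\alpha_j)$. In the local ring $\mathcal O$ of $\K^d$ at $p$, set
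\[
x_i=\frac1{y_i}\quad(i\in X),\qquad z_j=\frac{y_j}{1-\ell_jy_j}\quad(j\notin X).
\]
Since $y_j=z_j/(1+\ell_jz_j)$, the ring $\mathcal O$ is the localization of $\K[x,z]$ at the point $x_i=1/p_i$, $z_j=0$.

The map $y_i\mapsto1/\alpha_i$ extends to $\mathcal O$, with kernel $I\mathcal O$. It sends $x_i$ to $\alpha_i$ and $z_j$ to $1/\bar\alpha_j$. The $\alpha_i$ and the $\bar\alpha_j$ lie in complementary subspaces of $V^*$. So $I\mathcal O$ is generated by $F(\A_X)$ and the Orlik-Terao ideal $\bar I\subseteq\K[z]$ of the $\bar\alpha_j$. These generators are homogeneous in the disjoint sets of variables $x_i-1/p_i$ and $z_j$. Therefore
\begin{equation}\label{fibre}
I\otimes_R\K_p=F(\A_X)\oplus\bar I/\m\bar I .
\end{equation}

Let $r\in\rr$. If $\supp r\subseteq X$, then $f_r$ is a unit times $r(x)$. Otherwise put $S=(\supp r)\setminus X$, and let $\bar r$ be the part of $r$ supported on $S$. It is a relation among the $\bar\alpha_j$. Since $1/y_j=1/z_j+\ell_j$, we have $r(1/y)=\bar r(1/z)+\rho(x)$ for a linear form $\rho$. Applying $\tau$ to the relation $r$ shows that $\rho\in F(\A_X)$. So $f_r$ is a unit times $f_{\bar r}(z)+z_S\,\rho(x)$, and the second term is zero in \eqref{fibre}.

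If $S$ is a circuit of the $\bar\alpha_j$, then Lemma~\ref{gens} matches $f_{\bar r}$ with $\partial e_S$. If it is not, we claim that both classes vanish. Indeed, $\bar r$ is then a combination of relations $r_C$ with $C\subsetneq S$, so $f_{\bar r}$ is a combination of the $z_{S\setminus C}f_C$ and lies in $\m\bar I$. Also $S$ supports two independent relations, so every $S\setminus j$ is dependent. For a dependent set $U$ and $u\in U$, we have $e_U=\pm e_u\,\partial e_U\in\n J^X$. Hence $\partial e_S\in\n J^X$.

The quotient of \eqref{fibre} by the classes of the $f_r$ thus has dimension $\delta_X+\nu_X$. Nakayama's lemma completes the proof.
\end{proof}

A set $S\subseteq[d]$ is \emph{line-closed} if no three-element circuit meets it in exactly two elements. The arrangement is line-closed if every such set is a flat \cite{Fa}.

\begin{cor}\label{global}
Let $\rr$ be the set of three-term relations.
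\begin{enumerate}
\item The ideals $I$ and $J$ have the same number of minimal generators in each degree. In particular, $I=I_2$ if and only if $J$ is quadratic.
\item If $Y\le X$, then $\delta_X+\nu_X\le\delta_Y+\nu_Y$. So $\A$ is 2-formal as soon as some flat $Y$ has $\A_Y$ 2-formal and $\nu_Y=0$.
\item The ideals $I$ and $I_2$ define the same subscheme of $\mathbb P^{d-1}$ if and only if $\A$ is line-closed and $\nu_{\{i\}}=0$ for all $i$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) follows from Lemma~\ref{gens}. For (2), the number of local generators of $I/I_2$ is upper semicontinuous, and the stratum of $Y$ lies in the closure of the stratum of $X$.

For (3), observe that the supports of the points of $V(I_2)$ are exactly the line-closed sets. To obtain a point with a given line-closed support, take a point of $V(I)\cap T$ and set the other coordinates to zero. So if the two schemes agree, then $\A$ is line-closed, and $\nu_{\{i\}}=0$ by Theorem~\ref{local}.

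Conversely, assume both conditions. Since $\delta_{\{i\}}=0$, part (2) gives $\delta_X=\nu_X=0$ for all $X\neq\emptyset$. Hence $I$ and $I_2$ agree at every nonzero point of $V(I)$. The support of a nonzero point of $V(I_2)$ is a flat $X$, and $\delta_X=0$ forces that point into $V(I)$.
\end{proof}

Thus the equality $I=I_2$ is a combinatorial condition on $\K^d$ and on $\mathbb P^{d-1}$, although it is not one on $T$. The case $Y=\emptyset$ of (2) is the result of Falk and Randell that $\A$ is 2-formal when $J$ is quadratic.

\section{Noncombinatorial Syzygies}

The Hilbert function of $I$ is combinatorial, and by Corollary~\ref{global} so is the number of cubic generators. Hence the number of linear first syzygies is combinatorial as well. We now look at the opposite extreme. The broken circuit complex is a cone over a complex of dimension $n-2$. Hochster's formula, applied to the initial ideal, therefore gives
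\begin{equation}\label{reg}
\Tor_2^R(R/I,\K)_j=0\quad\text{for }j>n+1 .
\end{equation}

\subsection{Syzygies of top degree}
Call $S\subseteq[d]$ \emph{spanning} if $\cl(S)=\one$. Let $\CC_q$ be the vector space with basis the spanning sets of size $n+q$. Let $\partial S=\sum_{j\in S}\epsilon(j,S)\,(S\setminus j)$ be the simplicial boundary, with nonspanning sets read as zero. Taking complements identifies $\CC_\bullet$, up to the signs of the basis vectors, with the reduced cochain complex of the independence complex of the dual matroid. That complex is shellable \cite{Bj}, so $H_q(\CC_\bullet)=0$ for $q\ge1$. Put
\[
Z=\ker(\CC_1\to\CC_0)=\partial\CC_2\simeq\CC_2/\partial\CC_3 .
\]

Let $D$ be a spanning set of size $n+2$. A \emph{coloop} of $D$ is an element $j$ such that $D\setminus j$ is not spanning. If $D$ has a coloop, put $V_D=V$. Otherwise, let $V_D$ be the span of the vectors $v\in V$ such that $\alpha_j(v)\ne0$ for at most two $j\in D$.

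\begin{prop}\label{top}
There is an isomorphism
\[
\Tor_2^R(R/I,\K)_{n+1}\simeq(Z\otimes V)\Big/\sum_D\partial D\otimes V_D .
\]
\end{prop}
\begin{proof}
Let $\Gamma$ be the free $R$-module on symbols $[C]$, one for each circuit, and let $N$ be the kernel of $[C]\mapsto f_C$. Since $\Gamma$ is generated in degrees at most $n$, the left side is $(N/\m N)_{n+1}$. By \eqref{reg} for the proper localizations, only the flat $\one$ contributes.

A spanning set $S$ of size $n+1$ contains a unique circuit $C$, and
\[
r_S:=\sum_{j\in S}\epsilon(j,S)\det(S\setminus j)\,x_j=\gamma\, r_C\quad\text{with }\gamma\ne0 .
\]
Put $\langle S\rangle=\gamma\,y_{S\setminus C}[C]$, and put $\langle S\rangle=0$ if $S$ is not spanning. The bases $\langle S\rangle$ and $\det(B)y_B$ identify $\Gamma_{\one,n}\to R_{\one,n}$ with $\partial:\CC_1\to\CC_0$. Thus $N_{\one,n}=Z$. Write $R_1Z$ for the span of the $y_jz$ with $z\in Z$.

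Sorting the elements $y^a[C]$ by the set $C\cup\supp a$ gives
\[
\Gamma_{\one,n+1}=\Gamma'\oplus\bigoplus_D\Gamma^D .
\]
Here $\Gamma'$ has basis $y_j\langle S\rangle$ with $S$ spanning and $j\in S$, and $\Gamma^D$ has basis $y_{D\setminus C}[C]$ with $C\subseteq D$. Every circuit of $D$ lies in some spanning $D\setminus j$. So, up to scalars, the basis vectors of $\Gamma^D$ are the nonzero elements $y_j\langle D\setminus j\rangle$.

For $v\in V$, put $\ell_S(v)=\sum_{j\in S}\alpha_j(v)y_j$. Define an injection $\mu:\CC_1\otimes V\to\Gamma'$ by $\mu(S\otimes v)=\ell_S(v)\langle S\rangle$. Then
\begin{equation}\label{lambda}
\ell_D(v)\,\partial D=\mu(\partial D\otimes v)+\lambda(D,v),
\end{equation}
where $\lambda(D,v)=\sum_{j\in D}\epsilon(j,D)\,\alpha_j(v)\,y_j\langle D\setminus j\rangle\in\Gamma^D$.

\smallskip\noindent\emph{Step 1: $N\cap\Gamma'=\mu(Z\otimes V)$ and $N_{\one,n+1}=R_1Z+\mu(Z\otimes V)$.}
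Consider the image in $R$ of $\sigma=\sum_S\sum_{j\in S}t_{S,j}\,y_j\langle S\rangle$. The coefficient of $y_S$ is $r_S(t_S)$. It vanishes exactly when $t_{S,j}=\alpha_j(v_S)$ for some $v_S\in V$. If this holds for all $S$, then $\sigma=\mu(w)$ with $w=\sum S\otimes v_S$. Write $(\partial\otimes1)w=\sum B\otimes v_B$. For $j\in B$, the coefficient of $y_jy_B$ is $\det(B)\alpha_j(v_B)$. So $\sigma\in N$ if and only if $w\in Z\otimes V$.

If $j\notin S$, then $y_j\,\partial(S\cup j)$ shows that $y_j\langle S\rangle\in\Gamma'+R_1Z$. Hence $\Gamma_{\one,n+1}=\Gamma'+R_1Z$, and the second equality follows.

\smallskip\noindent\emph{Step 2: $\mu^{-1}(R_1Z)$ is spanned by the $\partial D\otimes v$ such that $\alpha_j(v)\ne0$ for at most two $j\in D$.}
For such $v$, the element $\lambda(D,v)$ lies in $N$ by \eqref{lambda}, and it involves at most two basis vectors of $\Gamma^D$. Any two of these have independent images in $R$. So $\lambda(D,v)=0$, and $\mu(\partial D\otimes v)\in R_1Z$.

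For the converse, fix $j$. Since $\partial\partial(D\cup j)=0$ for $j\notin D$, the space $Z$ is spanned by the $\partial D$ with $j\in D$. Any element of $R_1Z$ is therefore a sum over $D$ of terms $(\sum_{j\in D}t_jy_j)\,\partial D$, where $t$ depends on $D$. If the element lies in $\Gamma'$, then for each $D$
\[
\sum_{j\in D}\epsilon(j,D)\,t_j\,y_j\langle D\setminus j\rangle=0 .
\]
Each $y_j\langle D\setminus j\rangle$ is a multiple of a single basis vector. So every solution $t$ is a sum of solutions with at most two nonzero entries, and we may assume that $t$ is one of these. Then $(\sum t_jy_j)\,\partial D$ lies in $N\cap\Gamma'$. By Step 1, $t$ is annihilated by every $r_S$ with $S\subset D$ spanning, hence by every relation supported in $D$. Thus $t_j=\alpha_j(v)$ for some $v$, and the term equals $\mu(\partial D\otimes v)$.

\smallskip\noindent\emph{Step 3.} We have
\[
(\m N)_{\one,n+1}=R_1Z+\sum_{Y\in L_{n-1}}\ \sum_{j\notin Y}y_jN_{Y,n}.
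\]
Apply Step 1 and \eqref{lambda} to $\A_Y$. They show that $N_{Y,n}$ is spanned by the $y_iN_{Y,n-1}$ with $i\in Y$ and by the elements $\lambda(D',v)$ formed in $\A_Y$. Here $D'$ spans $Y$ and has size $n+1$. Multiplication by $y_j$ takes the former into $R_1Z$. It takes $\lambda(D',v)$ to $\lambda(D'\cup j,v)$, up to a nonzero scalar. The sets $D'\cup j$ are exactly the sets $D$ with a coloop. By \eqref{lambda}, $(\m N)_{\one,n+1}$ is thus the sum of $R_1Z$ and the spaces $\mu(\partial D\otimes V)$ for these $D$. Together with Steps 1 and 2, this proves the proposition.
\end{proof}

\begin{exm}
For nine lines with six triple points and otherwise only double points, $\dim Z=70$ and $\sum_D\dim V_D=90$. So there are at least $210-90=120$ minimal first syzygies of degree four. This is the number computed for both of Yuzvinsky's arrangements in \cite[Example 1.4]{ST}.
\end{exm}

\subsection{2-Formality as a betti number}
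We now choose the arrangement so that the quotient in Proposition~\ref{top} can be read off directly.

\begin{thm}\label{encode}
For every arrangement $\B$ of rank three, there is an arrangement $\A$ of some rank $n$, with $n+4$ hyperplanes, such that $L(\A)$ depends only on $L(\B)$ and the Orlik-Terao ideal of $\A$ satisfies
\[
\Tor_2^R(R/I,\K)_{n+1}\simeq F(\B)/F_2(\B).
\]
If $\B$ is defined over an infinite subfield of $\K$, then $\A$ can be defined over that subfield.
\end{thm}
\begin{proof}
We construct the Gale dual of $\A$. Regard the forms of $\B$ as vectors $\beta_1,\ldots,\beta_m$ in $\K^3\subset\K^4$. Choose distinct rank two flats $X_1,\ldots,X_t$ of $\B$, with $t\ge3$, including all those with three or more elements. Let $W_s\subset\K^3$ be the span of $X_s$.

Start with the list $\beta_1,\ldots,\beta_m,a_0$, where $a_0\notin\K^3$. We append vectors one at a time. Each new vector $u$ is \emph{general} in a subspace $\Phi(u)$ spanned by earlier vectors. This means that a subspace spanned by earlier vectors contains $u$ if and only if it contains $\Phi(u)$. Such a choice is possible over any infinite field. Append, in order:
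\begin{enumerate}
\item for $s=1,\ldots,t$, a vector $a_s$ general in $W_s+\K a_{s-1}$;
\item for each pair of nonadjacent vertices of the cycle $a_0,a_1,\ldots,a_t,a_0$, a vector $q$ general in their span;
\item two more copies of each $\beta_i$, and one more copy of each $q$.
\end{enumerate}
Call the resulting list $u_1,\ldots,u_d$. By generality, its matroid is determined by $L(\B)$ and the chosen flats. Put
\[
V=\Big\{v\in\K^d:\sum v_ju_j=0\Big\},\qquad\alpha_j(v)=v_j .
\]
The list still spans $\K^4$ after any two entries are removed, so the $\alpha_j$ are nonzero and pairwise nonproportional. They define an arrangement $\A$ of rank $n=d-4$, whose matroid is dual to that of the list.

The spanning sets $D$ of size $n+2$ are the complements of the independent pairs in the list. Such a $D$ has no coloop exactly when the span of the pair contains no third entry. Let $\Sigma$ be the graph formed by the pairs with this property. We claim that $\Sigma$ is the cycle on the $a_s$.

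All other pairs are excluded by (2) and (3). For $s\ge1$ the space $\Phi(a_s)$ has dimension three, so no $a_s$ lies in the span of two earlier vectors. Hence two of the $a_s$, together with a third $a_s$ or with a $\beta_i$, are independent. If some $q$ lay in the span of an edge of the cycle, then so would $\Phi(q)$, and with it a third $a_s$. This proves the claim.

The quotient of $Z=\CC_2/\partial\CC_3$ by the sets $D$ with a coloop is therefore $H^1(\Sigma,\K)=\K$, and every edge represents a generator. By Proposition~\ref{top},
\[
\Tor_2^R(R/I,\K)_{n+1}\simeq V/V',
\]
where $V'$ is spanned by the dependencies supported on an edge of $\Sigma$ and at most two further entries.

For each appended vector $u$, fix a dependency $\rho_u$ expressing $u$ in a basis of $\Phi(u)$. For $a_s$ use $a_{s-1}$ and two elements of $X_s$. For $q$ use its defining pair, and for a copy use the original. Then $V=F(\B)\oplus\spn\{\rho_u\}$, so it remains to show that
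\[
V'=F_2(\B)\oplus\spn\{\rho_u\}.
\]

Each $\rho_u$ lies in $V'$, by inspection of its support. Let $\beta,\beta',\beta''$ be distinct elements of $X_s$. Express $a_s$ in terms of $a_{s-1},\beta,\beta'$, and again in terms of $a_{s-1},\beta,\beta''$. Both dependencies lie in $V'$, and by generality their difference is a nonzero relation on $\beta,\beta',\beta''$. So $F_2(\B)\subseteq V'$.

Conversely, let $v\neq0$ be one of the dependencies spanning $V'$. The vectors in its support lie in a proper subspace $\Pi\subset\K^4$ containing some $a_s$. The last entry $u$ of the support is not $a_0$. If $u$ is an appended vector, then $\Phi(u)\subseteq\Pi$ by generality. Subtracting a multiple of $\rho_u$ then removes $u$, introduces only earlier entries, and keeps the support in $\Pi$. Repeating this leaves a relation among the $\beta_i$ in $\Pi\cap\K^3$. No $a_s$ lies in $\K^3$, so $\Pi\cap\K^3$ has dimension at most two. The relation therefore lies in $F_2(\B)$.
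\end{proof}

\begin{cor}
The graded betti numbers of the Orlik-Terao algebra are not determined by the intersection lattice. There are two arrangements over $\mathbb Q$, of $62$ hyperplanes and rank $58$, with isomorphic lattices, such that $\Tor_2^R(R/I,\mathbb Q)_{59}$ vanishes for exactly one of them.
\end{cor}
\begin{proof}
Apply Theorem~\ref{encode} to Yuzvinsky's arrangements, for which rational equations are given in \cite[Example 1.4]{ST}. Here $m=9$ and $t=6$, and a $7$-cycle has $14$ nonadjacent pairs. So $d=3\cdot9+7+2\cdot14=62$.
\end{proof}

\begin{rmk}
Two natural questions are not settled here. We do not know whether Corollary~\ref{koszul} holds with the Orlik-Solomon algebra in place of $\ot$, or even under the weaker hypothesis $I=I_2$. Nor do we know whether the betti numbers of $\ot$ are combinatorial for arrangements of rank three.
\end{rmk}

\end{document}
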